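# An exact Kesten–Stigum theorem for superprocesses, and the spectral gap as the sharp condition for the L log L criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a superprocess with a Borel right spatial motion and a general non-local branching mechanism. For any positive eigenfunction of the mean semigroup, we show that the normalised mean of the martingale limit equals the probability that an explicit integral along the spine converges. For an ergodic spine, we then show that the L log L criterion is valid for all branching mechanisms with a given mean, subject to a mild bound, if and only if the spine has a spectral gap. We also extend the spine decomposition to this setting, and show that the path of the spine alone determines the singular part of the change of measure.

## 1. Known results and what is new

Let $W_t=e^{-\lambda t}X_t(h)$ be the fundamental martingale of a superprocess $X$, and let $W$ be its limit.

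Ren, Song and Yang [RSY] proved a spine decomposition for a class of non-local mechanisms (their Theorem 4.6). For $\lambda>0$ they showed that $W$ is non-degenerate if and only if an $L\log L$ condition holds (their Corollary 6.5). They assume a symmetric motion with densities, a bounded $h$, the existence of excursion measures, and Kato-class and structural conditions on the mechanism. For necessity they also assume that the transition density of the spine converges to 1 uniformly in both variables (their Assumption 4).

To my knowledge, the best related results are the following.

- Other necessity theorems for superprocesses assume intrinsic ultracontractivity or finitely many types [LRS, CRS, KP]. The theorem of Asmussen and Hering [AH] for particle systems has a similar hypothesis.
- Sufficiency of $L\log L$ conditions is known under much weaker ergodicity assumptions [O, CRY, BBC].
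- For particle systems with general types, Biggins and Kyprianou [BK] give separate sufficient conditions for mean convergence and for degeneracy. Olofsson [O, §6] asks when $L\log L$ is necessary.
- For positive recurrent Galton–Watson processes with countably many types, André and Duchamps [AD] give an exact criterion using returns to one state. They also give an example where $L\log L$ is not necessary.
- For a class of superdiffusions with $\lambda=0$, Engländer, Ren and Song [ERS] give an exact criterion under radial symmetry, and leave the non-radial case open.

This paper proves four theorems.

1. Theorem 1 is an exact formula for $\mathbb E W$. It needs no recurrence, symmetry, densities or boundedness of $h$.
2. Theorem 2 proves the $L\log L$ criterion under a spectral gap alone, in place of uniform convergence of densities.
3. Theorem 3 shows that this hypothesis is optimal: *every* supercritical ergodic mean semigroup without a gap carries a counterexample.
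4. Theorem 4 extends the spine decomposition to the setting of Theorem 1 and identifies its singular part pathwise.

## 2. Setting and results

Let $\xi$ be a Borel right process on a Lusin space $E$, possibly killed, with semigroup $S_t$. We use the general branching mechanism of [Li, Chapter 2]:
$$\psi(x,f)=a(x)f(x)+b(x)f(x)^2-\eta(x,f)+\int\big(e^{-m(f)}-1+m(\{x\})f(x)\big)H(x,dm).$$
Here $a$ and $b\ge0$ are bounded, $\eta$ is a bounded kernel, and $m$ ranges over the non-zero finite measures on $E$. Writing $m_x$ for the restriction of $m$ to $E\setminus\{x\}$, we require
$$\sup_x\int\big(m(1)\wedge m(1)^2+m_x(1)\big)H(x,dm)<\infty .$$
This class contains that of [RSY]. Put $\varphi(z)=e^{-z}-1+z$ and
$$\gamma(x,dy)=\eta(x,dy)+\int m_x(dy)H(x,dm),\qquad \psi_0(x,f)=b(x)f(x)^2+\int\varphi(m(f))H(x,dm).$$
Then $\psi(f)=af-\gamma f+\psi_0(f)$, and $\psi_0$ is increasing in $f\ge0$.

We use these facts from [Li, Chapter 2]. The mean semigroup $T_tf$ is the locally bounded solution of $T_tf=S_tf+\int_0^tS_s(\gamma-a)T_{t-s}f\,ds$. The cumulant semigroup $V_t$ satisfies, for bounded $f\geq0$,
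$$\mathbb E_\mu e^{-X_t(f)}=e^{-\mu(V_tf)},\qquad \mathbb E_\mu X_t(f)=\mu(T_tf),$$
$$V_tf+\int_0^tT_s\psi_0(V_{t-s}f)\,ds=T_tf. \tag{1}$$
By monotone convergence these displayed identities hold for all Borel $f\ge0$.

**Standing assumption.** There are $\lambda\in\mathbb R$ and a Borel function $h:E\to(0,\infty)$ with $T_th=e^{\lambda t}h$ for all $t$. Our $\lambda$ is $-\lambda_1$ in [RSY].

Initial measures $\mu$ are finite, with $0<\mu(h)<\infty$. Put $\hat\mu=h\mu/\mu(h)$ and $h_t=e^{-\lambda t}h$. Then $W_t=X_t(h_t)$ is a non-negative martingale. Its limit $W$ and its supremum $W^*$ are taken along rational times. Both are a.s. finite.

The *spine* $(Y,\Pi_x)$ is the conservative Markov process with semigroup
$$P_tf=e^{-\lambda t}h^{-1}T_t(hf).$$
It is constructed in Section 3. Define, with values in $[0,\infty]$,
$$\kappa_\theta(x)=\frac{\psi_0(x,\theta h)}{\theta h(x)},\qquad k_t=\kappa_{e^{-\lambda t}},\qquad A_t=\int_0^tk_s(Y_s)\,ds .$$
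Since $\varphi(z)/z$ increases and $\varphi(z)/z^2$ decreases,
$$(\theta/\theta')\,\kappa_{\theta'}\le\kappa_\theta\le\kappa_{\theta'}\qquad(0<\theta\le\theta'). \tag{2}$$

**Theorem 1.** *Under the standing assumption alone,*
$$\mathbb E_\mu W=\mu(h)\,\Pi_{\hat\mu}(A_\infty<\infty).$$
*Thus $W_t\to W$ in $L^1$ if and only if $A_\infty<\infty$ a.s., and $W=0$ a.s. if and only if $A_\infty=\infty$ a.s.*

For Theorems 2 and 3, suppose also that there is a measure $\nu$ with $\nu T_t=e^{\lambda t}\nu$ and $\nu(h)=1$. Then $\rho=h\nu$ is an invariant probability for the spine. The spine is *ergodic* if every $(P_t)$-invariant function in $L^2(\rho)$ is constant. Call $\mu$ *admissible* if $\mu T_t\ll\nu$ for some $t\ge0$. In the setting of [RSY] every $\mu$ is admissible.

Let $L^2_0$ be the space of mean-zero functions in $L^2(\rho)$. We say that the spine has a *spectral gap* if
$$C_0:=\sup_{t>0}\Big\|\int_0^tP_s\,ds\Big\|_{L^2_0\to L^2_0}<\infty. \tag{G}$$
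For a reversible spine, (G) is equivalent to the Poincaré inequality, by the spectral theorem. In general it implies ergodicity, and it holds whenever $\|P_t\|_{L^2_0\to L^2_0}<1$ for some $t$. Hence it follows from Assumption 4 of [RSY]. By interpolation it also follows from uniform ergodicity in total variation. It requires neither densities nor mixing: uniform rotation of a circle satisfies it.

The $L\log L$ condition is
$$\int\nu(dx)\int m(h)\log^+m(h)\,H(x,dm)<\infty. \tag{L}$$
We also use a truncated version of it, $I<\infty$, where
$$I=\int_0^1c(\theta)\frac{d\theta}{\theta},\qquad c(\theta)=\Pi_\rho\Big[1\wedge\int_0^1\kappa_\theta(Y_s)\,ds\Big].$$
The two conditions agree under the following bound:
$$\kappa_\theta\le C+\theta f\quad(0<\theta\le1)\qquad\text{for some constant }C\text{ and some }0\le f\in L^1(\rho). \tag{B}$$

Condition (B) holds for every mechanism if $\nu(h^2)<\infty$ and $\gamma h/h$ is bounded. Indeed, $\varphi$ is 1-Lipschitz and $\varphi(z)\le z\wedge z^2$. So splitting $m(h)=m(\{x\})h(x)+m_x(h)$ gives $\kappa_\theta\le C+C\theta h+\gamma h/h$. In particular, (B) follows from the boundedness of $h$ and Assumption 3(iii) of [RSY].

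**Theorem 2.** *Let $\mu$ be admissible.*

*(a) If $\lambda\le0$, the spine is ergodic and $\rho(\kappa_1)>0$, then $W=0$ a.s.*

*(b) If $\lambda>0$ and $I<\infty$, then $W_t\to W$ in $L^1$.*

*(c) If $\lambda>0$, (G) holds and $I=\infty$, then $W=0$ a.s.*

*(d) Condition (L) and $\rho(\kappa_1)<\infty$ together imply $I<\infty$. Under (B), $I<\infty$ is equivalent to (L).*

*In particular, under (G), (B) and $\rho(\kappa_1)>0$, the limit $W$ is non-degenerate if and only if $\lambda>0$ and (L) holds.*

The condition $\rho(\kappa_1)>0$ only says that some random branching occurs. For $\lambda=0$ it replaces the requirement in [RSY, Corollary 6.4] that the jump measures have supports containing half-lines.

**Theorem 3.** *Suppose that $\lambda>0$, the spine is ergodic, and (G) fails. Then there is a branching mechanism with the same $a$ and $\gamma$, and hence the same mean semigroup, such that:*

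- *$\kappa_\theta\le1$, so (B) holds;*
- *(L) fails;*
- *$W_t\to W$ in $L^1$ for every admissible $\mu$.*

Theorems 2 and 3 give the following characterisation.

**Corollary.** *Fix $(\xi,a,\gamma)$ with $\lambda>0$ and an ergodic spine. Then (L) characterises non-degeneracy, for all admissible $\mu$ and all mechanisms with these data satisfying (B), if and only if (G) holds.*

Theorem 4, the spine decomposition, is stated in Section 7. The proofs of Theorems 1–3 do not use it.

## 3. The spine

We follow the concatenation idea of [RSY]. Put
$$J(x,dy,dm)=\eta(x,dy)\delta_0(dm)+m_x(dy)H(x,dm).$$
Its $y$-marginal is the bounded kernel $\gamma$. Let $(\xi',\Pi'_x)$ move as $\xi$, except that at rate $J(x,dy,dm)$ it jumps from its position $x$ to $y$ and records a mark $(s,m)$, where $s$ is the current time.

Take bounded Borel functions $g$ and $w_s(x)$, and a Borel function $F_s(m)\in[0,1]$. Starting $\xi'$ from $x$ at time $s$, set
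$$U_s(x)=\Pi'_{s,x}\Big[e^{\int_s^t(\gamma1-w_r)(\xi'_r)dr}\,g(\xi'_t)\prod_{\text{marks }(r,m),\ r\le t}F_r(m)\Big]. \tag{3}$$
Conditioning on the first marked jump and applying Duhamel's formula gives
$$U_s=S_{t-s}g+\int_s^tS_{r-s}\Big(\int F_r(m)U_r(y)J(\cdot,dy,dm)-w_rU_r\Big)dr. \tag{4}$$
Bounded solutions of (4) are unique by Gronwall's lemma.

The choice $w=a$, $F=1$ gives $U_0=T_tg$. Therefore
$$M_t=e^{\int_0^t(\gamma1-a)(\xi'_r)dr}\,h_t(\xi'_t)/h(\xi'_0)$$
is a multiplicative functional of mean one. Tilt the law of the marked path on $[0,1]$ by $M_1$, and concatenate such pieces using the Ionescu-Tulcea theorem. This defines a law $\Pi_x$ that has density $M_t$ with respect to $\Pi'_x$ on $[0,t]$. Under $\Pi_x$ we call the path $Y$. It is right-continuous, conservative and Markov with semigroup $P_t$. Let $(\mathcal G_t)$ be its filtration.

**Lemma.** *The functions $h_t^\delta:=V_\delta h_{t+\delta}$ increase pointwise to $h_t$ as $\delta\downarrow0$.*

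*Proof.* By (1), $V_sh_{t+s}\le T_sh_{t+s}=h_t$. Together with the semigroup property, this gives monotonicity in $\delta$.

Let $S^a$ be the Feynman–Kac semigroup of $\xi$ with weight $e^{-\int a}$. The first-jump decomposition of $T_th$ reads
$$h=e^{-\lambda t}S_t^ah+\int_0^te^{-\lambda s}S^a_s\gamma h\,ds.$$
As $h$ is finite, $e^{-\lambda t}S_t^ah\uparrow h$ when $t\downarrow0$. So $h$ is $(|\lambda|+\|a\|_\infty)$-excessive for $\xi$. Since $\xi$ is a right process, $h(\xi_s)$ is a.s. right-continuous.

Fix $x$ and $u\in(0,1)$, and let $f=(uh_t)\wedge h_t(x)$. For small $\delta$ we have $h_t^\delta\ge V_\delta f$. Since $f$ is bounded, $V_\delta f(x)=S_\delta f(x)+O(\delta)$, and this tends to $uh_t(x)$. Let $u\uparrow1$. ∎

## 4. Proof of Theorem 1

Write $\Pi=\Pi_{\hat\mu}$ and $\mathbb E=\mathbb E_\mu$, and use the convention $0\cdot\infty=0$. Note that $T_r(h_{s+r}f)=h_sP_rf$.

### Lower bound

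Fix $t>0$, $\theta\in(0,1]$ and $\varepsilon>0$. For $0\le s\le t$ put
$$v_s=V_{t-s}(\theta h_t),\qquad q_s=1-\frac{v_s}{\theta h_s},\qquad j_s=\frac{\psi_0(v_s)}{\theta h_s}.$$
Since $v_s\le\theta h_s$, we have $0\le q_s\le1$ and $j_s\le\kappa_{\theta e^{-\lambda s}}$. By (1), $q_s=\int_s^tP_{r-s}j_r\,dr$. That is,
$$q_s(Y_s)=\Pi\Big[\int_s^tj_r(Y_r)\,dr\,\Big|\,\mathcal G_s\Big].$$

Let $A^N_s=\int_0^s(k_r\wedge N)(Y_r)\,dr$. By Fubini's theorem,
$$\Pi\int_0^t(1-e^{-\varepsilon A_r^N})\,j_r(Y_r)\,dr=\Pi\int_0^tq_s(Y_s)\,d(1-e^{-\varepsilon A^N_s})\le\Pi[1-e^{-\varepsilon A_\infty}].$$
Let $N\uparrow\infty$, and add $\Pi\int_0^te^{-\varepsilon A_r}j_r(Y_r)\,dr$ to both sides. This gives
$$1+\frac{\log\mathbb Ee^{-\theta W_t}}{\theta\mu(h)}=\hat\mu(q_0)\le\Pi[1-e^{-\varepsilon A_\infty}]+\Pi\int_0^\infty e^{-\varepsilon A_r}\kappa_{\theta e^{-\lambda r}}(Y_r)\,dr. \tag{5}$$

The last integrand is at most $e^{-\varepsilon A_r}k_r(Y_r)$, whose integral in $r$ is at most $1/\varepsilon$. For almost every $r$ with $A_r<\infty$ we have $k_r(Y_r)<\infty$. For such $r$, $\kappa_{\theta e^{-\lambda r}}(Y_r)\to0$ as $\theta\downarrow0$, because $\varphi(\theta z)/\theta\downarrow0$. By dominated convergence, the last term of (5) tends to 0 with $\theta$.

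Let $t\to\infty$, then $\theta\downarrow0$, then $\varepsilon\downarrow0$. We obtain
$$1-\mathbb EW/\mu(h)\le\Pi(A_\infty=\infty).$$

### Upper bound

Fix a rational $\delta>0$ and put $d_n=h_{n\delta}-V_\delta h_{(n+1)\delta}\ge0$. By the Markov property,
$$\mathbb E\big[e^{-W_{(n+1)\delta}}\,\big|\,\mathcal F_{n\delta}\big]=e^{-W_{n\delta}}e^{X_{n\delta}(d_n)}\ge e^{-W_{n\delta}}\big(1+X_{n\delta}(d_n)\big).$$
Taking expectations and telescoping,
$$\sum_{n\ge0}\mathbb E\big[e^{-W_{n\delta}}X_{n\delta}(d_n)\big]\le1. \tag{6}$$

Put $k_t^\delta=\psi_0(h_t^\delta)/h_t$. By the Lemma, $k^\delta_t\uparrow k_t$ as $\delta\downarrow0$. By (1) and the Lemma,
$$d_n=\int_0^\delta T_r\psi_0(h^{\delta-r}_{n\delta+r})\,dr\ \ge\ h_{n\delta}\int_0^\delta P_rk^\delta_{n\delta+r}\,dr. \tag{7}$$

Fix an integer $N$ and $\varepsilon>0$. For $0\le n\le N$ define
$$p_n(x)=\Pi_x\Big[1\wedge\varepsilon\int_0^{(N-n)\delta}k^\delta_{n\delta+r}(Y_r)\,dr\Big].$$
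Then $0\le p_n\le1$ and $p_N=0$. The inequality $1\wedge(u+v)\le u+1\wedge v$, the Markov property of $Y$, and (7) give
$$h_{n\delta}\,p_n\le\varepsilon d_n+T_\delta(h_{(n+1)\delta}\,p_{n+1}).$$
Therefore
$$\Xi_n=X_{n\delta}(h_{n\delta}p_n)+\varepsilon\sum_{i<n}X_{i\delta}(d_i),\qquad0\le n\le N,$$
is an integrable submartingale.

Let $\tau=\min\{n:W_{n\delta}>K\}$. For $i<\tau$ we have $1\le e^Ke^{-W_{i\delta}}$. Apply optional stopping at $\tau\wedge N$, first to $\Xi$ together with (6), and then to $W$:
$$\mu(hp_0)\le\mathbb E[W_{\tau\delta};\tau<N]+\varepsilon e^K\le\mu(h)-\mathbb E[W_{N\delta};W^*\le K]+\varepsilon e^K .$$
Let $N\to\infty$ and then $\delta\downarrow0$. Using monotone convergence on the left, we get
$$\mu(h)\,\Pi(A_\infty=\infty)\le\mu(h)\,\Pi[1\wedge\varepsilon A_\infty]\le\mu(h)-\mathbb E[W;W^*\le K]+\varepsilon e^K.$$
Let $\varepsilon\downarrow0$ and then $K\uparrow\infty$. This gives $\mathbb EW\le\mu(h)\Pi(A_\infty<\infty)$ and proves the formula. The statement on $L^1$ convergence follows from Scheffé's lemma. ∎

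We record a consequence. Put $p(x)=\Pi_x(A_\infty<\infty)$. Theorem 1 and the Markov property of $X$ give
$$\mathbb E_\mu[W\mid\mathcal F_t]=X_t(h_tp),\qquad\text{and hence}\qquad P_tp=p. \tag{8}$$
If $\mu$ is admissible, then $\hat\mu P_t\ll\rho$ for some $t$, and $\mathbb E_\mu W=\mu(h)\,\hat\mu P_tp$. So for Theorems 2 and 3 it is enough to decide whether $A_\infty$ is finite under the stationary law $\Pi_\rho$.

## 5. Proof of Theorem 2

We work under $\Pi_\rho$.

**(a)** If $\lambda\le0$, then $k_t\ge\kappa_1$. The ergodic theorem gives $A_\infty=\infty$ a.s.

**(b)** For $\lambda>0$ we have $I=\lambda\int_0^\infty c(e^{-\lambda t})\,dt$, and the integrand is bounded and non-increasing. If $I<\infty$, then
$$\sum_{n\ge0}\Pi_\rho\Big[1\wedge\int_n^{n+1}k_t(Y_t)\,dt\Big]\le\sum_{n\ge0}c(e^{-\lambda n})<\infty.$$
It remains to check that each integral $\int_n^{n+1}k_t(Y_t)\,dt$ is a.s. finite. By (2), the probability that $\int_0^1\kappa_1(Y_s)\,ds=\infty$ is at most $\inf_\theta c(\theta)=0$. Stationarity and $k_t\le\kappa_1$ now give $A_\infty<\infty$ a.s.

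**(c)** We use a second-moment argument on dyadic blocks. For $j\ge0$ put $\theta_j=\exp(-\lambda2^{j+2})$ and $c_j=c(\theta_j)$, and define
$$z_j(s)=1\wedge\int_s^{s+1}\kappa_{\theta_j}(Y_r)\,dr,\qquad Z_j=\int_{2^j}^{2^{j+1}}z_j(s)\,ds,\qquad e_j=\Pi_\rho Z_j=2^jc_j.$$
Since $\kappa_{\theta_j}\le k_r$ for $r\le2^{j+2}$, we have $\sum_jZ_j\le A_\infty$. Since $I=\infty$, Cauchy condensation gives $\sum_je_j=\infty$.

We claim that for all $i,j,s$ and every bounded interval $\Delta\subset[s,\infty)$,
$$\Big|\int_\Delta\operatorname{Cov}(z_i(s),z_j(t))\,dt\Big|\le(1+2C_0)\sqrt{c_ic_j}. \tag{9}$$
We have $\Pi_\rho[z_j(t)^2]\le c_j$, so the part $t\le s+1$ contributes at most $\sqrt{c_ic_j}$.

For $t\ge s+1$, put $f_j(x)=\Pi_x[z_j(0)]-c_j$. Then $f_j\in L^2_0$ and $\|f_j\|_2^2\le c_j$. By the Markov property,
$$\operatorname{Cov}(z_i(s),z_j(t))=\Pi_\rho\big[z_i(s)\,P_{t-s-1}f_j(Y_{s+1})\big].$$
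By (G), the integral of $P_uf_j$ over any bounded interval of $u$ has norm at most $2C_0\sqrt{c_j}$. Integrating in $t$ first and then applying Cauchy–Schwarz proves (9).

From (9),
$$\operatorname{Var}\Big(\sum_{j\le n}Z_j\Big)\le2(1+2C_0)\sum_{i\le j\le n}2^i\sqrt{c_ic_j}=2(1+2C_0)\sum_{i\le j\le n}2^{-(j-i)/2}\sqrt{e_ie_j}\le C_1\sum_{j\le n}e_j.$$
The last step uses $2\sqrt{e_ie_j}\le e_i+e_j$. Chebyshev's inequality yields
$$\Pi_\rho\Big(A_\infty\le\tfrac12\sum_{j\le n}e_j\Big)\le\frac{4C_1}{\sum_{j\le n}e_j}\longrightarrow0 .$$
Hence $A_\infty=\infty$ a.s.

**(d)** Since $\varphi(z)\asymp z\wedge z^2$,
$$\int_0^1\varphi(\theta z)\,\theta^{-2}\,d\theta\asymp z\wedge z^2+z\log^+z .$$
Therefore $\int_0^1\rho(\kappa_\theta)\,d\theta/\theta$ is finite if and only if $\rho(\kappa_1)<\infty$ and (L) holds. The first assertion follows from $c(\theta)\le\rho(\kappa_\theta)$.

Now assume (B), with $C\ge1$. Then $\rho(\kappa_1)<\infty$, so (L) implies $I<\infty$. For the converse, $C^{-1}\int_0^1(\kappa_\theta\wedge C)(Y_s)\,ds$ is at most $1\wedge\int_0^1\kappa_\theta(Y_s)\,ds$. Hence
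$$\rho(\kappa_\theta)\le\rho(\kappa_\theta\wedge C)+\theta\rho(f)\le Cc(\theta)+\theta\rho(f).$$
So $I<\infty$ implies (L). ∎

## 6. Proof of Theorem 3

The plan is to build a non-integrable function $\ell$ that grows sublinearly along the spine, and to use $e^{\lambda \ell}$ as the jump size.

We work under $\Pi_\rho$. Let $t_0=0$, and let $t_1<t_2<\cdots$ be an independent Poisson process of rate one. Then $y_n=Y_{t_n}$ is a stationary Markov chain with kernel $R=\int_0^\infty e^{-t}P_t\,dt$. Write $\mathrm E$ for its expectation, and put
$$\nabla f=f(y_1)-f(y_0),\qquad D(B)=\mathrm E|\nabla1_B|.$$

**Step 1: the Poincaré inequality fails for this chain.** We use the resolvent identity
$$\int_0^tP_s(1-R)f\,ds=Rf-P_tRf. \tag{10}$$
If $Rf=f$, then (10) gives $P_tf=f$ for all $t$, so $f$ is constant. A contraction on a Hilbert space has the same fixed vectors as its adjoint. Hence $(1-R)L^2_0$ is dense in $L^2_0$.

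Suppose that $\|f\|_2^2\le C\,\mathrm E(\nabla f)^2$ on $L_0^2$. Since $\mathrm E(\nabla f)^2=2\langle f,(1-R)f\rangle$, we get $\|f\|_2\le2C\|(1-R)f\|_2$. Then $1-R$ has closed range, so it is boundedly invertible on $L^2_0$. By (10), (G) holds, which is a contradiction.

**Step 2: there are sets with $0<\rho(B_n)\le\frac12$ and $D(B_n)/\rho(B_n)\to0$.** This is Cheeger's argument, in the form given in [LS]. Suppose instead that $D(B)\ge\alpha\rho(B)$ for some $\alpha>0$ whenever $\rho(B)\le\frac12$. For $0\le g\in L^2(\rho)$ with $\rho(g>0)\le\frac12$,
$$\alpha\|g\|_2^2\le\int_0^\infty D(\{g^2>u\})\,du=\mathrm E|\nabla(g^2)|\le2\|g\|_2\big(\mathrm E(\nabla g)^2\big)^{1/2}.$$
Apply this to the positive and negative parts of $f$ minus a median of $f$. We obtain $\operatorname{Var}_\rho f\le8\alpha^{-2}\,\mathrm E(\nabla f)^2$, contradicting Step 1.

**Step 3: we can also arrange $\rho(B_n)\to0$.** We intersect almost invariant sets, a device from ergodic theory (see [JS]). Pass to a subsequence with $\rho(B_n)\to\beta\le\frac12$. If $\beta=0$ we are done, so suppose $\beta>0$.

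We have $\|(1-R)1_{B_n}\|_2^2\le D(B_n)\to0$. So every weak limit point of $1_{B_n}$ is fixed by $R$, and therefore equals the constant $\beta$. Thus, for each fixed set $B$,
$$\rho(B\cap B_n)\to\beta\rho(B),\qquad D(B\cap B_n)\le D(B)+D(B_n).$$
By induction on $k$, there are sets with measure arbitrarily close to $\beta^k$ and with $D$ arbitrarily small. Letting $k$ grow proves the claim.

**Step 4: the function $\ell$.** Choose the sets so that $0<\rho(B_n)\le2^{-n}$ and $D(B_n)\le2^{-n}\rho(B_n)$. Put
$$\ell=\sum_{n\ge1}\frac{1_{B_n}}{\rho(B_n)}.$$
By Borel–Cantelli, $\ell$ is finite $\rho$-a.e. Set it to 0 on the exceptional set. Then
$$\rho(\ell)=\infty,\qquad \mathrm E|\nabla\ell|\le1.$$

By Birkhoff's theorem applied to the increments, $\ell(y_n)/n$ converges a.s. The limit is 0, because $\ell(y_n)/n\to0$ in probability by stationarity. (For the role of such sequences in branching in random environments, see [T].)

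Since $t_n/n\to1$, only finitely many $t_n$ lie in the set $\mathcal T=\{t:\ell(Y_t)>t/2\}$. Given $Y$, their number is Poisson with mean the Lebesgue measure $|\mathcal T|$. Hence $|\mathcal T|<\infty$ a.s.

**Step 5: the mechanism.** Keep $a$, and take
$$b=0,\qquad\eta=\gamma,\qquad H(x,\cdot)=\frac1{r(x)}\,\delta_{r(x)\delta_x},\qquad r(x)=\frac{e^{\lambda\ell(x)}}{h(x)}. \tag{11}$$
This mechanism is in our class, because $m_x=0$ and $r^{-1}(r\wedge r^2)\le1$. It has the given $a$ and $\gamma$. The integral in (L) equals $\lambda\rho(\ell)=\infty$. On the other hand,
$$\kappa_\theta=\frac{\varphi(\theta e^{\lambda\ell})}{\theta e^{\lambda\ell}}\le1\wedge\theta e^{\lambda\ell}.$$
So $A_\infty\le|\mathcal T|+\int_0^\infty e^{-\lambda t/2}\,dt<\infty$ a.s. Theorem 1 and (8) finish the proof. ∎

## 7. The spine decomposition and its singular part

Let $\mathbb Q_\mu$ have density $W_t/\mu(h)$ with respect to the law of $X$ on $\mathcal F_t$. Run the marked spine under $\Pi_{\hat\mu}$. Given the marked spine, let $\Gamma$ be the sum of the following independent processes.

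1. A copy of $X$ started from $\mu$.
2. For each mark $(s,m)$, a copy of $X$ started from $m$ at time $s$.
3. The same for each atom $(s,m)$ of a Poisson measure with intensity $m(\{Y_s\})H(Y_s,dm)\,ds$.
4. The continuous immigration $X^c$. This is the Markov process started from 0 with
$$\mathrm E\big[e^{-X^c_t(f)}\mid X^c_r\big]=\exp\Big(-X^c_r(V_{t-r}f)-\int_r^t2b(Y_s)V_{t-s}f(Y_s)\,ds\Big).$$

The last process is a superprocess with immigration [Li, Chapter 9]. Its exponent is a mixture of Lévy–Khintchine exponents, so it is defined without excursion measures. Write $\mathbf P$ and $\mathbf E$ for the joint law of $(\Gamma,Y)$ and its expectation.

**Theorem 4.** *Under the standing assumption alone, $\Gamma$ has the finite-dimensional distributions of $X$ under $\mathbb Q_\mu$. Moreover, $\mathbf P$-a.s.,*
$$\Big\{\sup_{n\in\mathbb N}\Gamma_n(h_n)<\infty\Big\}=\{A_\infty<\infty\}.$$

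*Proof.* Fix $0=s_0<s_1<\dots<s_n=t$. We first show that, for every non-negative function $\Phi$ of the states at these times and every $g\ge0$,
$$\mathbf E[\Phi(\Gamma)g(Y_t)]=\mu(h)^{-1}\,\mathbb E_\mu[\Phi(X)X_t(h_tg)]. \tag{12}$$
By monotone convergence and uniqueness of Laplace transforms, it suffices to take $hg$ bounded and $\Phi(X)=\exp(-\sum_{i\ge1}X_{s_i}(f_i))$ with bounded $f_i\ge0$.

Define $v_t=0$, and $v_s=V_{s_i-s}(f_i+v_{s_i})$ for $s_{i-1}\le s<s_i$. A copy of $X$ started from $m$ at a time $s\notin\{s_1,\dots,s_n\}$ contributes the factor $e^{-m(v_s)}$. So the conditional mean of $\Phi(\Gamma)$, given the marked spine, is
$$e^{-\mu(v_0)}\,e^{-\int_0^tu_s(Y_s)ds}\prod_{\text{marks }(s,m),\ s\le t}e^{-m(v_s)},$$
where
$$u_s(x)=2b(x)v_s(x)+\int m(\{x\})\big(1-e^{-m(v_s)}\big)H(x,dm)$$
is bounded. Thus the left side of (12) equals $\mu(h)^{-1}e^{-\mu(v_0)}\mu(U_0)$. Here $U$ is given by (3) with $w=a+u$, $F_s(m)=e^{-m(v_s)}$ and terminal value $h_tg$.

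For the right side we use [Li, Proposition 2.29]. It states that, for bounded $G$ and bounded $f\ge0$,
$$\mathbb E_\mu\big[X_t(G)e^{-X_t(f)}\big]=\mu(\tilde U_0)\,e^{-\mu(V_tf)},\qquad \tilde U_s=S_{t-s}G-\int_s^tS_{r-s}\,\psi'(V_{t-r}f)[\tilde U_r]\,dr,$$
where $\psi'(v)[G]$ is the derivative of $\psi$ at $v$ in the direction $G$. Direct differentiation gives
$$\psi'(v_s)[G]=(a+u_s)G-\int e^{-m(v_s)}G(y)\,J(\cdot,dy,dm).$$
So this linear equation is exactly (4). Apply the proposition and the Markov property successively on the intervals $[s_{i-1},s_i]$, starting from the last. This proves (12). Taking $g=1$ gives the first assertion.

For the second assertion we use integer times. By (2) and the Markov property,
$$p(Y_n)=\Pi_{\hat\mu}\Big(\int_n^\infty k_t(Y_t)\,dt<\infty\,\Big|\,\mathcal G_n\Big)\ge\Pi_{\hat\mu}(A_\infty<\infty\mid\mathcal G_n).$$
By (8) the two sides have the same mean, so they are equal. By Lévy's 0–1 law, $p(Y_n)\to1_{\{A_\infty<\infty\}}$ a.s.

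Let $\Omega_0=\{\sup_nW_n<\infty\}$, viewed as a set of sequences of measures. Let $B$ be a set of such sequences that depends only on times up to $n$. The Lebesgue decomposition of $\mathbb Q_\mu$ (as used in [LPP]), followed by (8) and (12), gives
$$\mathbf P(\Gamma\in B\cap\Omega_0)=\frac{\mathbb E_\mu[W;B]}{\mu(h)}=\frac{\mathbb E_\mu[X_n(h_np);B]}{\mu(h)}=\mathbf E[p(Y_n);\Gamma\in B].$$
Letting $n\to\infty$ with $B$ fixed,
$$\mathbf P(\Gamma\in B\cap\Omega_0)=\mathbf P(\Gamma\in B,\ A_\infty<\infty).$$
By the monotone class theorem this holds for all measurable $B$. Taking $B=\Omega_0$ and $B=\Omega_0^c$ finishes the proof. ∎

## 8. Examples

**Super-Brownian and super-stable processes on $\mathbb R^d$.** Let $\xi$ be the isotropic $\alpha$-stable process, $0<\alpha\le2$. Take any local mechanism, with jump kernel $n(x,dz)$ and with $a(x)\to0$ at infinity. Suppose that the top $\lambda$ of the spectrum of $-(-\Delta)^{\alpha/2}-a$ is positive.

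By Weyl's theorem the essential spectrum is $(-\infty,0]$. So $\lambda$ is an isolated simple eigenvalue, with a bounded positive eigenfunction $h$. Normalise $\int h^2\,dx=1$ and take $\nu=h\,dx$. Then (G) and (B) hold, and every $\mu$ is admissible. By Theorem 2, $W$ is non-degenerate if and only if
$$\int h(x)^2\int z\log^+(zh(x))\,n(x,dz)\,dx<\infty.$$
Assumption 4 of [RSY] fails here, because it would make $P_t$ compact for large $t$.

**Exponential Perron–Frobenius convergence cannot replace (G).** We use the graph from the example in [AD]. Let $E=\{0\}\cup\{(n,i):1\le i\le n\}$, and identify $(n,0)$ with $0$. Let $\xi$ jump from $0$ to $(n,n)$ at rate $2^{-n}$, and from $(n,i)$ to $(n,i-1)$ at rate $\frac12$. Take $\gamma=0$, $a(0)=-\frac53$, and $a=-\frac12$ elsewhere.

Then $\lambda=1$ and $h(n,i)=2^{-i}$. The spine enters branch $n$ at rate $4^{-n}$ and descends at rate 1, so $\rho(n,i)=4^{-n}\rho(0)$. Its generator applied to $1/h$ equals $-1/(2h)$ off $0$ and is finite at $0$. The Foster–Lyapunov criterion [DMT] therefore gives, for some $C,\epsilon>0$,
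$$\|e^{-t}T_tf-\nu(f)h\|_\infty\le Ce^{-\epsilon t}\|f\|_\infty .$$

Now use the mechanism (11), with $\ell(0)=0$ and $\ell=4^n/n^2$ on branch $n$. Then $\rho(\ell)=\infty$, so (L) fails. The spine enters branch $n$ before time $2\cdot4^n/n^2$ with probability at most $2/n^2$. By Borel–Cantelli, $\ell(Y_t)\le t/2$ for all large $t$. Hence $A_\infty<\infty$ a.s., and $W_t$ converges in $L^1$ for every $\mu$.

**Weak extinction without radial symmetry.** Let $\xi$ be conservative, and let $\psi(x,f)=a(x)f(x)+b(x)f(x)^2$. Suppose, as in the setting of [ERS], that $\int_0^\infty|a|(\xi_s)\,ds<\infty$ a.s., and that the gauge
$$h(x)=\mathrm E_x\exp\Big(-\int_0^\infty a(\xi_s)\,ds\Big)$$
lies between two positive constants.

Then $\lambda=0$ and $k_t=bh$, and the law of the spine is equivalent to that of $\xi$. By Theorem 1, $X_t(1)\to0$ a.s. if and only if $\int_0^\infty b(\xi_s)\,ds=\infty$ a.s., with $\xi$ started from $\hat\mu$. For bounded coefficients, this gives the non-radial criterion sought in [ERS].
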